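\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm Definition}
\newtheorem{remark}[theorem]{\rm Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An order barrier for absorbing boundary conditions]
{Absorbing boundary conditions and an order barrier for symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
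We prove that a symmetric hyperbolic system in three or more space dimensions need not admit a local absorbing boundary condition which satisfies Kreiss' criterion and is accurate to second order. For generic $3\times3$ systems in dimension at least four, and for generic larger systems in high dimension, even an $L^2$ estimate excludes second order accuracy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:1}
An absorbing boundary condition is meant to let waves leave a computational domain.
One wants it to be local, well-posed and accurate.
We prove that, for symmetric hyperbolic systems in three or more space dimensions, these three requirements can be incompatible already at second order.

The systematic theory was founded by B.~Engquist and A.~Majda in $1977$ \cite{EM77}.
They expanded the exact transparent condition, which is nonlocal, around normal incidence.
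This gives differential boundary conditions which reflect a wave of incidence angle $\varepsilon$ with amplitude $O(\varepsilon^m)$.
Their test for well-posedness was the criterion of H.-O.~Kreiss \cite{Kr70}, given for scalar equations of higher order by R.~Sakamoto \cite{Sa70}.
For a symmetric system the first approximation, which sets the incoming characteristic variables to zero, always passes the test.
Higher approximations may fail it.
This leaves a basic question: {\em does every symmetric hyperbolic system have well-posed local absorbing conditions of arbitrarily high order?}

The answer is yes for several special equations.
For the wave equation, L.~N.~Trefethen and L.~Halpern characterized the well-posed rational approximations \cite{TH86}, R.~L.~Higdon gave conditions in product form \cite{Hi86}, and T.~Hagstrom and T.~Warburton obtained conditions with very good long time accuracy \cite{HW09}.
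For the linearized Euler equations, M.~B.~Giles found that the natural second approximation at inflow is ill-posed and repaired it \cite{Gi90}; higher orders are treated in \cite{RC00}.
E.~B\'ecache, D.~Givoli and Hagstrom handled anisotropic and convective scalar equations \cite{BGH10}.
A.~Ditkowski and D.~Gottlieb gave a general derivation of conditions of any order for systems \cite{DG03}.
A survey is given in \cite{Ha99}.

Anisotropic systems have remained difficult.
Classical perfectly matched layers are unstable in the presence of backward waves \cite{BFJ03}; see \cite{DK22,HKW24} for later developments, and \cite{SNT26} for a recent microlocal approach.
J.~Galkowski, D.~Lafontaine and E.~A.~Spence showed that a fixed Pad\'e condition for the Helmholtz equation leaves an error of order one at high frequency \cite{GLS21}.
These negative results concern particular constructions.
To our knowledge, no earlier result excludes all local conditions of high order for a symmetric system.

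We answer the question in the negative in every space dimension $d\geq3$.
For $d=3$ we find an open set of $3\times3$ systems for which no condition satisfying Kreiss' criterion has order two (Theorem~\ref{thm:three}).
For $d\geq4$ this holds for {\em generic} $3\times3$ systems, and Kreiss' criterion can be replaced by an $L^2$ estimate for the solution alone.
The same is true for generic systems of any larger size once $d$ is large (Theorem~\ref{thm:main}).
In all these cases the principal part of a stable condition is equivalent to a constant matrix, however many derivatives it contains.
On the positive side, all orders are attained by generic systems in the plane, and in any dimension by strictly hyperbolic systems with one incoming characteristic (Theorem~\ref{thm:exist}).
We do not decide whether the $L^2$ version of the barrier occurs for $d=3$.

The argument counts zeros in two ways.
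We restrict the boundary symbol to the vector bundle of decaying solutions and take the determinant.
By homotopy invariance of the number of zeros, stability makes this determinant nonzero on a complex tube (Lemma~\ref{lem:tube}).
The bundle is constant on certain linear spaces of frequencies, and there the determinant is a polynomial.
Its zeros are forced onto the points where an incoming and an outgoing wave cross, and the whole symbol must vanish at them (Lemma~\ref{lem:local}).
In dimension three this contradicts Kreiss' criterion.
In higher dimensions these crossings lie on one irreducible variety, together with the crossings of two waves going the same way.
The symbol therefore vanishes on all of that variety (Proposition~\ref{prop:vanish}), whereas stability forbids this at a crossing of the second kind (Proposition~\ref{prop:nonvanish}).

Thus the obstruction comes from multiple characteristics.
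P.~D.~Lax observed that these are often unavoidable for topological reasons \cite{La82}.
They do no harm to dissipative boundary conditions of order zero, but they can rule out every other local condition.

\section{Preliminaries}
\label{sec:2}
We recall the algebraic geometry used below.

\subsection{Generic points and dimension}
A property of real or complex parameters is {\em generic} if it holds outside the zero set of a nonzero polynomial.
A constructible subset of $\C^n$ which is dense, or which has an interior point, contains a nonempty Zariski open set.
It then contains the generic real point as well.

If a semialgebraic set of dimension $n$ is mapped semialgebraically with fibers of dimension at most one, the image has dimension at least $n-1$.
The Zariski closure in $\C^d$ of a semialgebraic subset of $\R^d$ of dimension $n$ has complex dimension $n$.
See \cite{BCR98} for both facts.

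\subsection{Symmetric matrices of corank two}
\label{sec:2.2}
Let $n\geq2$, and let $Y_n\subset\Sym_n(\C)$ consist of the matrices of corank at least two.
It is an irreducible cone of codimension three, and it is the singular locus of $\{\det=0\}$ \cite{HT84}.
For a linear map $\ell\colon\C^m\to\Sym_n(\C)$, the dimension theorem and Bertini's theorems \cite{Jo83} give the following.
\begin{enumerate}
\item[(a)] If $m\geq4$, then $\ell^{-1}(Y_n)$ contains a nonzero vector.
\item[(b)] If $m\geq5$, $n\geq3$ and $\ell$ is generic, then $\ell^{-1}(Y_n)$ is irreducible of dimension $m-3$.
\item[(c)] If $m=3$ and $\ell$ is generic, then $\{\det\ell=0\}$ is a smooth curve in $\PP^2$.
\end{enumerate}
Statements (b) and (c) remain valid for generic $\ell$ among the maps sending the first basis vector to the identity and the second to a diagonal matrix.
Indeed, the conclusions are invariant under congruence, and a generic $\ell$ is congruent to such a map.

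\subsection{Plane curves}
\label{sec:2.3}
Let $X\subset\PP^2$ be a smooth curve and $H$ a line section.
The Jacobian of $X$ is a compact connected group.
If $U\subset X$ is open and nonempty, the classes of effective divisors in $U$ of a fixed degree larger than the genus form a set with nonempty interior.
Every effective divisor linearly equivalent to $nH$ is cut out by a form of degree $n$.
We refer to \cite{GH78}.

\section{Setup}
\label{sec:3}
Let $d\geq2$.
On the half-space $\{(x,y) : x>0,\ y\in\R^{d-1}\}$ we consider
\begin{equation*}
 L=\partial_t+A\partial_x+\sum_{j=1}^{d-1}B_j\partial_{y_j},
\end{equation*}
where $A$ and the $B_j$ are real symmetric $N\times N$ matrices.
We assume that $A$ has $r\geq1$ positive and $s=N-r\geq1$ negative eigenvalues.
After an orthogonal change of basis $A$ is diagonal.
Blocks refer to the decomposition $\C^N=\C^r\oplus\C^s$ in which $A=\diag(A_+,A_-)$ with $\pm A_\pm>0$.
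Genericity of $L$ refers to the diagonal entries of $A$ and the entries of the $B_j$.

For a frequency $\zeta=(\tau,\eta)\in\C\times\C^{d-1}$ we put
\begin{equation*}
 B(\eta)=\sum_j\eta_jB_j,\qquad Z(\zeta)=\tau-B(\eta),\qquad M(\zeta)=A^{-1}Z(\zeta).
\end{equation*}
On functions $e^{-i\tau t+i\eta\cdot y}\varphi(x)$, the operator $L$ acts as $L_\zeta=A(d/dx-iM(\zeta))$.
Normal incidence is the frequency $e=(1,0)$.
We need the sets
\begin{gather*}
 \Sigma=\{(\tau,\eta) : \im\tau>0,\ \eta\in\R^{d-1}\},\\
 D=\{\theta\in\R^d : Z(\theta)-cA>0\text{ for some }c\in\R\},\qquad T=\R^d+iD.
\end{gather*}
The set $D$ is an open convex cone containing $e$, so $\Sigma\subset T$.

\begin{definition}[Split frequency]
A frequency $\zeta\in\C^d$ is {\em split} if $\C^N=E_+\oplus E_-$, where $E_\pm$ are invariant under $M(\zeta)$, the two restrictions of $M(\zeta)$ have no common eigenvalue, and $\pm\langle Au,u\rangle>0$ for $0\neq u\in E_\pm$.
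The split frequencies form the set $\Omega$, and those with real $\eta$ form the set $\Omega_\R$.
\end{definition}

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item At a split frequency, an invariant subspace on which $\pm A$ is positive definite lies in $E_\pm$. In particular $E_\pm=E_\pm(\zeta)$ are unique.
\item The set $\Omega$ is open and invariant under nonzero complex scalars. The $E_\pm$ are holomorphic vector bundles on $\Omega$ of ranks $r$ and $s$, and $E_\pm(\lambda\zeta)=E_\pm(\zeta)$.
\item $\Omega$ contains $T$ and $D$. For $\zeta\in\Sigma$, the space $E_+(\zeta)$ consists of the initial values of the decaying solutions of $L_\zeta\varphi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every eigenvector lies in $E_+$ or in $E_-$.
So an invariant subspace on which $A$ is positive carries only eigenvalues of $M|_{E_+}$, and lies in $E_+$.
The other sign is the same, and (1) follows.
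Riesz projections and the identity $M(\lambda\zeta)=\lambda M(\zeta)$ give (2).

Let $\zeta\in T$ and choose $c$ with $Z(\im\zeta)-cA>0$.
For $\varphi(x)=e^{(iM+c)x}u$ we have
\begin{equation}\label{eq:flux}
 \frac{d}{dx}\langle A\varphi,\varphi\rangle=-2\bigl\langle (Z(\im\zeta)-cA)\varphi,\varphi\bigr\rangle .
\end{equation}
Hence no eigenvalue $\xi$ of $M$ has $\im\xi=c$.
Integrating over $(0,\infty)$ and over $(-\infty,0)$, we see that $\pm A$ is positive on the spectral subspace for $\pm(\im\xi-c)>0$.
So $T\subset\Omega$, and $D\subset\Omega$ because $iD\subset T$.
On $\Sigma$ we may take $c=0$.
\end{proof}
On $\Sigma$, part (3) is the classical lemma of R.~Hersh \cite{He63}.
The exact transparent boundary condition is $\varphi(0)\in E_-(\zeta)$.

\begin{definition}[Local boundary condition]\label{def:local}
Let $b(\zeta)$ be an $r\times N$ matrix of complex polynomials.
Its {\em principal symbol} $b^0$ consists of the top degree homogeneous part of each row.
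If $\rank b^0(e)=r$, we call $b(i\partial_t,-i\partial_y)u|_{x=0}=0$ a {\em local boundary condition}.
\end{definition}
The rank assumption says that the condition is of evolution type, as those of Engquist and Majda are.
Conditions written with auxiliary variables on the boundary are to be taken after these variables have been eliminated.

The exterior product of the rows of $b^0$ is a homogeneous polynomial with values in $\bigwedge^r(\C^N)^*$.
We write it as $g\beta$, where $g$ is scalar and the components of $\beta$ have no common factor.
The degree $k$ of $\beta$ is called the {\em degree} of the boundary condition.
Wherever $\beta(\zeta)\neq0$, the form $\beta(\zeta)$ is decomposable and its kernel is a subspace $\KK(\zeta)\subset\C^N$ of dimension $s$.
This subspace depends continuously on $\zeta$, and equals $\Ker b^0(\zeta)$ if $g(\zeta)\neq0$.
Degree zero means that $\KK$ is constant.

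\section{Stability, accuracy and the order barrier}
\label{sec:4}
We use two notions of stability.

\begin{definition}[Stability]\label{def:stable}
A local boundary condition is {\em strongly stable} if there is $c>0$ such that
\begin{equation*}
 |b^0(\zeta)u|\geq c|u|\qquad(\zeta\in\Sigma,\ |\zeta|=1,\ u\in E_+(\zeta)).
\end{equation*}
It is {\em $L^2$-stable} if there are $C,\gamma_0>0$ such that
\begin{equation}\label{eq:L2}
 \gamma\|\varphi\|_{L^2(0,\infty)}\leq C\|L_\zeta\varphi\|_{L^2(0,\infty)}
\end{equation}
whenever $\zeta\in\Sigma$, $\gamma=\im\tau\geq\gamma_0$, $\rank b(\zeta)=r$, $\varphi\in H^1(0,\infty)$ and $b(\zeta)\varphi(0)=0$.
It is {\em stable} if it has at least one of these properties.
\end{definition}

\begin{remark}
Strong stability is the uniform criterion of Kreiss and Sakamoto.
Inequality \eqref{eq:L2} is the Fourier--Laplace form of the estimate $\gamma\|e^{-\gamma t}u\|\leq C\|e^{-\gamma t}Lu\|$ under the homogeneous boundary condition.
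It asks for no control of traces or auxiliary variables, and it allows the boundary symbol to degenerate at real frequencies.
\end{remark}

For a stable condition and real $\eta$ with $(1,\eta)\in D$, Lemma~\ref{lem:real} below shows that $\KK(1,\eta)$ is defined and is complementary to $E_+(1,\eta)$.

\begin{definition}[Order]
The {\em reflection operator} $R(\eta)\colon E_-(1,\eta)\to E_+(1,\eta)$ is defined by $u+R(\eta)u\in\KK(1,\eta)$.
The boundary condition has {\em order $m$} if $\|R(\eta)\|=O(|\eta|^m)$ as $\eta\to0$.
\end{definition}
When $b$ has lower order terms, $R$ describes reflection in the limit of high frequency.

\begin{theorem}[Order barrier]\label{thm:main}
Let $N\geq3$, and suppose that $d\geq rs+3$, or that $N=3$ and $d=4$.
For a generic system $L$, every stable local boundary condition has degree zero.
There are $c,\varepsilon_0>0$, depending only on $L$, such that every such condition satisfies
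\begin{equation}\label{eq:barrier}
 \sup_{|\eta|\leq\varepsilon}\|R(\eta)\|\geq c\,\varepsilon\qquad(0<\varepsilon\leq\varepsilon_0).
\end{equation}
In particular, none has order two.
\end{theorem}
For $N=3$ we have $rs=2$, so all $d\geq4$ are covered.

\begin{theorem}[Three space dimensions]\label{thm:three}
Let $d=N=3$.
For every system sufficiently close to
\begin{equation*}
 A=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&-2\end{pmatrix},\qquad
 B(\eta)=\begin{pmatrix}0&\eta_2&0\\ \eta_2&0&\eta_1\\0&\eta_1&0\end{pmatrix},
\end{equation*}
every strongly stable local boundary condition has degree zero, and \eqref{eq:barrier} holds.
\end{theorem}

Recall that $L$ is {\em strictly hyperbolic} if $\xi A+B(\eta)$ has simple eigenvalues for all real $(\xi,\eta)\neq0$.

\begin{theorem}[Existence]\label{thm:exist}
Strongly stable local boundary conditions of every order, with real coefficients, exist in each of the following cases.
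\begin{enumerate}
\item $d=2$ and $L$ is generic.
\item $d$ is arbitrary, $r=1$ and $L$ is strictly hyperbolic.
\end{enumerate}
\end{theorem}

\begin{remark}
The barrier concerns accuracy at all high frequencies.
It does not exclude conditions that are accurate on a bounded range of frequencies.
Nor does it assert anything about special systems such as elasticity or Maxwell's equations.
\end{remark}

\section{The determinant on the bundle of decaying solutions}
\label{sec:5}
Throughout this section we fix a stable local boundary condition.
A subspace $E$ of dimension $r$ on which $A$ is positive is the graph of a map $\C^r\to\C^s$.
Let $\omega_E\in\bigwedge^r\C^N$ be the exterior product of the basis of $E$ lying over the standard basis of $\C^r$.

\begin{definition}[Lopatinski\u{\i} determinant]
For $\zeta\in\Omega$ we set $f(\zeta)=\beta(\zeta)(\omega_{E_+(\zeta)})$.
\end{definition}
This function is holomorphic, and homogeneous of degree $k$.
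If $\beta(\zeta)\neq0$, then $f(\zeta)=0$ exactly when $\KK(\zeta)\cap E_+(\zeta)\neq0$.
We write $u=u_++u_-$ for the decomposition along $E_\pm(\zeta)$.

It is well known that unbounded reflection of propagating waves causes a loss of derivatives; see \cite{BRSZ02}.
We need a form of this fact which is uniform near crossings.

\begin{lemma}\label{lem:bound}
For each $\delta>0$ there is $C_\delta$ with the following property.
Let $\zeta\in\Omega_\R$ and $\beta(\zeta)\neq0$, and suppose that $\pm\langle Au,u\rangle\geq\delta|u|^2$ on $E_\pm(\zeta)$.
Then $|u_+|\leq C_\delta|u_-|$ for all $u\in\KK(\zeta)$.
\end{lemma}
\begin{proof}
The spaces $\KK$ and $E_\pm$ are continuous and are unchanged by $\zeta\mapsto-\zeta$.
After replacing $\delta$ by $\delta/2$, it therefore suffices to treat $\zeta\in\Sigma$ with $g(\zeta)\neq0$.
In the strongly stable case, scale to $|\zeta|=1$ and use $c|u_+|\leq|b^0u_+|=|b^0u_-|$.

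Now assume \eqref{eq:L2}.
For large $\lambda>0$ the matrix $b(\lambda\zeta)$ has rank $r$, and its kernel tends to $\KK(\zeta)$ as $\lambda\to\infty$.
It is enough to bound the vectors $u\in\Ker b(\lambda\zeta)$ uniformly in $\lambda$.
Put $\gamma=\lambda\im\tau$ and $\varphi_\pm(x)=e^{iM(\lambda\zeta)x}u_\pm$.
By \eqref{eq:flux} with $c=0$,
\begin{equation*}
 \|\varphi_+\|^2=\frac{\langle Au_+,u_+\rangle}{2\gamma}\geq\frac{\delta|u_+|^2}{2\gamma}.
\end{equation*}
The function $h=-\langle A\varphi_-,\varphi_-\rangle$ satisfies $h'=2\gamma|\varphi_-|^2\leq2\gamma h/\delta$.
Hence $|\varphi_-(x)|^2\leq\delta^{-1}\|A\|e^{2\gamma x/\delta}|u_-|^2$, and $\psi=e^{-2\gamma x/\delta}\varphi_-$ satisfies
\begin{equation*}
 \|\psi\|^2\leq\frac{\|A\|\,|u_-|^2}{2\gamma},\qquad
 L_{\lambda\zeta}(\varphi_++\psi)=-\frac{2\gamma}{\delta}A\psi .
\end{equation*}
The function $\varphi_++\psi$ has initial value $u$.
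So \eqref{eq:L2} gives $\|\varphi_+\|\leq(1+2C\|A\|/\delta)\|\psi\|$, and therefore
$|u_+|\leq(\|A\|/\delta)^{1/2}(1+2C\|A\|/\delta)|u_-|$.
\end{proof}

\begin{lemma}\label{lem:real}
The function $f$ has no zero on $\Omega_\R$.
In particular $\beta\neq0$ there.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bound}, a zero of $f$ in $\Omega_\R$ is a zero of $\beta$.
Since $\beta(e)\neq0$, we have $f(e)\neq0$.
For fixed real $\eta$, the set $\{\tau : (\tau,\eta)\in\Omega\}$ contains both open half-planes, and $\tau^{-k}f(\tau,\eta)\to f(e)$ as $\tau\to\infty$.
So the zeros of $f(\cdot,\eta)$ are isolated.

Suppose that $f(\tau_0,\eta_0)=0$ with $\eta_0$ real.
By Hurwitz's theorem, every real $\eta$ near $\eta_0$ gives a zero $(\tau,\eta)$ of $f$, and hence of $\beta$.
But the components of $\beta$ are coprime, so $\{\beta=0\}$ has dimension at most $d-2$.
Its projection to $\C^{d-1}$ lies in a proper algebraic subset, which cannot contain an open subset of $\R^{d-1}$.
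\end{proof}

The next proof is L.~G\aa rding's argument for hyperbolic polynomials \cite{Ga59}.
Compare \cite{Sa74} for Lopatinski\u{\i} determinants.

\begin{lemma}\label{lem:tube}
The function $f$ has no zero on $T$.
\end{lemma}
\begin{proof}
Since $D$ is open, a point of $T$ can be written as $\zeta_1+i\theta$ with $\zeta_1\in\Sigma$ and $\theta\in D$.
For $0\leq t\leq1$ and $\im\sigma\geq0$, put
\begin{equation*}
 \theta_t=(1-t)e+t\theta\in D,\qquad F_t(\sigma)=f(\zeta_1+\sigma\theta_t).
\end{equation*}
The argument of $f$ lies in $T$.
For real $\sigma$ it lies in $\Sigma$, so $F_t$ has no real zero by Lemma~\ref{lem:real}.
As $\sigma\to\infty$, we have $\sigma^{-k}F_t(\sigma)\to f(\theta_t)$ uniformly in $t$, and $f(\theta_t)\neq0$ by the same lemma.
The number of zeros of $F_t$ in the upper half-plane is thus independent of $t$.
It is zero for $t=0$, where the argument stays in $\Sigma$.
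Hence $F_1(i)\neq0$.
\end{proof}

\begin{lemma}\label{lem:accuracy}
Suppose that some $B_j$ is not block diagonal.
Then \eqref{eq:barrier} holds for all stable conditions of degree zero, with constants depending only on $L$.
\end{lemma}
\begin{proof}
For small $\eta$, the space $E_-(1,\eta)$ is the graph of a map $Y(\eta)\colon\C^s\to\C^r$ with $Y(0)=0$.
Differentiating the invariance of this graph under $M(1,\eta)$, we obtain
\begin{equation*}
 A_+^{-1}\,\partial_jY(0)-\partial_jY(0)\,A_-^{-1}=A_+^{-1}(B_j)_{+-}.
\end{equation*}
So $\partial_jY(0)\neq0$ for some $j$.
Measure the distance between subspaces by the norm of the difference of their orthogonal projections.
For small $\eta$ on the $j$-th axis, $E_-(1,\eta)$ is at distance at least $2c|\eta|$ from $E_-(e)$, with $c>0$.
On the other hand, the fixed space $\KK$ is at distance at most $\|R(\eta)\|$ from $E_-(1,\eta)$.
Hence $\|R(\eta)\|+\|R(0)\|\geq2c|\eta|$.
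\end{proof}

\section{Proof of the order barrier}
\label{sec:6}
Let $\NN\subset\C^d$ be the set of frequencies at which $M(\zeta)$ has an eigenspace of dimension at least two.
We show that $\beta$ vanishes on $\NN$ if $k>0$ (Sect.~\ref{sec:6.3}), and that it cannot do so (Sect.~\ref{sec:6.4}).

\subsection{Localization of the zeros}
Let $E\subset\R^N$ be a subspace of dimension $r$ on which $A$ is positive.
Let $E'$ be its orthogonal complement for the form $A$, so that $A$ is negative on $E'$.
We use the same letters for the complexifications, and set
\begin{equation*}
 \Pi_E=\{\zeta\in\C^d : M(\zeta)E\subset E\}.
\end{equation*}
This linear space is defined over $\R$.
Since $AM$ is symmetric, $M(\zeta)$ also preserves $E'$ for $\zeta\in\Pi_E$.

On $\Pi_E$ we consider two homogeneous polynomials.
The first is $f_E(\zeta)=\beta(\zeta)(\omega_E)$.
The second is the resultant $\rho_E(\zeta)$ of the characteristic polynomials of $M(\zeta)|_E$ and $M(\zeta)|_{E'}$.
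By Lemma~\ref{lem:split}(1), a point of $\Pi_E$ is split if and only if $\rho_E\neq0$ there.
In that case $E_+=E$, $E_-=E'$ and $f=f_E$.
The zeros of $\rho_E$ lie in $\NN$.

\begin{lemma}\label{lem:local}
Let the boundary condition be stable.
Let $\theta\in\Pi_E\cap D$, and let $\zeta\in\Pi_E$ be real.
Then the polynomial $\sigma\mapsto f_E(\zeta+\sigma\theta)$ has degree $k$, and all its roots are real.
At each root, both $\rho_E$ and $\beta$ vanish.
\end{lemma}
\begin{proof}
The leading coefficient is $f(\theta)\neq0$.
If $\sigma$ is not real, one of $\pm(\zeta+\sigma\theta)$ lies in $T$, so $\sigma$ is not a root by Lemma~\ref{lem:tube}.

Let $\zeta'=\zeta+\sigma\theta$ correspond to a real root.
By Lemma~\ref{lem:real} it is not split, so $\rho_E(\zeta')=0$.
Suppose that $\beta(\zeta')\neq0$.
Since $\rho_E(\theta)\neq0$, the points $\zeta'+\varepsilon\theta$ are split for small real $\varepsilon\neq0$, and they all have the same splitting $E\oplus E'$.
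Lemma~\ref{lem:bound} applies to them with one constant.
Letting $\varepsilon\to0$, we find $\KK(\zeta')\cap E=0$.
This contradicts $f_E(\zeta')=0$.
\end{proof}

\subsection{Generic systems}
\label{sec:6.2}
Put $E_0=\R^r\oplus0$.
The space $\Pi_{E_0}$ consists of the $(\tau,\eta)$ for which $B(\eta)$ is block diagonal, and it contains $e$.

\begin{lemma}\label{lem:generic}
Under the hypotheses on $N$ and $d$ in Theorem~\ref{thm:main}, a generic system has the following properties.
\begin{enumerate}
\item[(G1)] $A$ has simple eigenvalues, and every real $s\times r$ matrix is the off-diagonal block of $B(\eta)$ for some real $\eta$.
\item[(G2)] $\NN$ is an irreducible algebraic set of dimension $d-2$.
\item[(G3)] There is a real $\eta^0$ with $B(\eta^0)$ block diagonal such that $\rho_{E_0}(\cdot,\eta^0)$ has only simple roots, and $M(\tau,\eta^0)$ has $N-1$ distinct eigenvalues at each root $\tau$.
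\item[(G4)] If $d\geq rs+3$, there is $\zeta_*\in\Pi_{E_0}\cap\NN$ with $\rho_{E_0}(\zeta_*)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(G1) is generic because $d-1\geq rs$.
By Sect.~\ref{sec:2.2}(b), the set of $(\xi,\zeta)$ with $Z(\zeta)-\xi A\in Y_N$ is generically irreducible of dimension $d-2$.
Its projection to $\zeta$ is finite, since $A$ is invertible, and has image $\NN$.
This gives (G2).

Put $q=d-1-rs\geq1$.
Generically, the off-diagonal blocks of the last $rs$ matrices $B_j$ form a basis.
Subtracting combinations of these from $B_1,\dots,B_q$, we obtain block diagonal matrices $\tilde B_1,\dots,\tilde B_q$.
This is a dominant rational map to block diagonal $q$-tuples.
It therefore suffices to verify (G3) and (G4) for generic $A$ and generic block diagonal $\tilde B_j$.

For (G3) we take $B(\eta^0)=\tilde B_1$.
The requirement is constructible and open in the complex parameters.
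It holds for $\tilde B_1=\diag(b_1,\dots,b_N)$ and $A=\diag(a_1,\dots,a_N)$ whenever the $N$ lines $\xi=(\tau-b_j)/a_j$ meet pairwise at distinct values of $\tau$.
So it is generic.

For (G4) we have $q\geq2$, and one of the two blocks has size at least two.
We take it to be the lower block; the other case is identical.
By Sect.~\ref{sec:2.2}(a), the lower block of $\tau-\xi A-\eta_1\tilde B_1-\eta_2\tilde B_2$ has corank at least two at some $(\xi,\tau,\eta_1,\eta_2)\neq0$.
Here $(\eta_1,\eta_2)\neq0$, because $A$ has simple eigenvalues.
Keep $A$, the lower blocks and this point fixed.
Adding multiples of $A_+$ to the upper blocks of $\tilde B_1$ and $\tilde B_2$ shifts the eigenvalues of the upper block of $M$ by an arbitrary amount.
Thus $\rho_{E_0}\neq0$ at this point for generic upper blocks.
The parameters satisfying (G4) form a dense constructible set, so (G4) is generic.
\end{proof}

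\subsection{The symbol vanishes at all crossings}
\label{sec:6.3}
\begin{proposition}\label{prop:vanish}
Assume {\rm(G1)--(G3)}.
If a stable local boundary condition has degree $k>0$, then $\beta=0$ on $\NN$.
\end{proposition}
\begin{proof}
The space $\Pi_E$ is the kernel of the linear map which sends $\zeta$ to the operator $E\to\C^N/E$ induced by $M(\zeta)$.
By (G1) this map is onto for $E=E_0$, and hence for nearby $E$.
The pairs $(E,\zeta)$, with $E$ real and near $E_0$ and with $\zeta\in\Pi_E$ real, therefore form a manifold $I$ of dimension $rs+(d-rs)=d$.
Choose real vectors $\theta_E\in\Pi_E$ depending smoothly on $E$, with $\theta_{E_0}=e$.
They lie in $D$ for $E$ near $E_0$.

By Lemma~\ref{lem:local}, the polynomial $f_{E_0}(\cdot,\eta^0)$ has a real root $\tau^0$, which is also a root of $\rho_{E_0}(\cdot,\eta^0)$.
By (G3) it is a simple root of the latter.
Put $\zeta^0=(\tau^0,\eta^0)$.
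Near $(E_0,\zeta^0)$, the equation $\rho_E(\zeta)=0$ thus defines a submanifold of $I$ of dimension $d-1$.
Let $I_0$ be a small semialgebraic neighborhood of $(E_0,\zeta^0)$ in this submanifold.

Fix a small disk about $0$ in the $\sigma$-plane.
If $I_0$ is small enough and $(E,\zeta)\in I_0$, then $\sigma=0$ is the only root of $\rho_E(\zeta+\sigma\theta_E)$ in the disk.
By continuity of roots, $f_E(\zeta+\sigma\theta_E)$ also has a root in the disk.
Lemma~\ref{lem:local} shows that this root is $0$ and that $\beta(\zeta)=0$.
So the projection $(E,\zeta)\mapsto\zeta$ maps $I_0$ into $\NN\cap\{\beta=0\}$.

At each point of the image, $M(\zeta)$ has $N-2$ simple eigenvalues and one eigenspace of dimension two, by (G3).
An invariant subspace is then determined, up to finitely many choices, by its intersection with that eigenspace.
The fibers of the projection consequently have dimension at most one, and the image has dimension at least $d-2$.
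By (G2) the image is Zariski dense in $\NN$.
\end{proof}

\subsection{A crossing where the symbol does not vanish}
\label{sec:6.4}
\begin{proposition}\label{prop:nonvanish}
Let $L$ be generic, with $N$ and $d$ as in Theorem~\ref{thm:main}.
For every stable local boundary condition, $\beta$ is nonzero at some point of $\NN$.
\end{proposition}
\begin{proof}
First let $d\geq rs+3$.
Let $h$ be an irreducible factor of the polynomial $f_{E_0}$ on $\Pi_{E_0}$.
Since $f_{E_0}(e)\neq0$, it has positive degree in $\tau$ and constant leading coefficient.
By Lemma~\ref{lem:local} with $\theta=e$, the resultant of $h$ and $\rho_{E_0}$ with respect to $\tau$ vanishes for all real $\eta$.
It vanishes identically, so $h$ divides $\rho_{E_0}$.
Thus $f_{E_0}$ is nonzero wherever $\rho_{E_0}$ is.
At the point $\zeta_*$ of (G4) we get $\beta(\zeta_*)\neq0$.

Now let $N=3$ and $d=4$.
By Lemma~\ref{lem:real} it suffices to find a point of $\NN\cap\Omega_\R$.
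Name the eigenvalues of $A$ so that $a_1$ and $a_2$ have the same sign, $|a_1|<|a_2|$, and $a_0$ has the opposite sign.
Let $v$ be a real eigenvector for $a_1$.
Solving two linear equations in $\R^3$, we find a real $\eta\neq0$ and a number $b_1$ with $B(\eta)v=b_1v$.
Then $M(\tau,\eta)v=\xi(\tau)v$, where $\xi(\tau)=(\tau-b_1)/a_1$.
On the plane $v^\perp$ we have
\begin{equation*}
 Z(\tau,\eta)-\xi(\tau)A=\tau S-S',\qquad S=\diag(1-a_0/a_1,\ 1-a_2/a_1),
\end{equation*}
where $S'$ is real and symmetric.
The matrix $S$ is invertible and indefinite.
The restrictions of the $B_j$ to $v^\perp$ are independent of the entries that determine $\eta$ and $b_1$.
Hence $\det(\tau S-S')$ has two distinct roots for generic $L$.
Each root gives a point $(\tau,\eta)\in\NN$.

If the roots are not real, one of these points lies in $\Sigma\subset\Omega_\R$.
If they are real, the two kernel vectors form a real $S$-orthogonal basis of $v^\perp$.
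One of them, say $w$, satisfies $\langle Sw,w\rangle<0$, that is, $\langle Aw,w\rangle/a_1>|w|^2$.
Let $\tau$ be the corresponding root.
The form $A$ is definite on the plane spanned by $v$ and $w$, and $M(\tau,\eta)=\xi(\tau)$ on this plane.
Its $A$-orthogonal complement is an invariant line on which $A$ has the opposite sign.
The eigenvalue on that line differs from $\xi(\tau)$, since otherwise $\tau S-S'=0$ and the root would be double.
So $(\tau,\eta)\in\Omega_\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:generic} and Propositions~\ref{prop:vanish} and~\ref{prop:nonvanish} force $k=0$.
By (G1), Lemma~\ref{lem:accuracy} applies and gives \eqref{eq:barrier}.
\end{proof}

The theorem has a consequence in the plane.
The expansions of \cite{EM77} are given by formulas in $\tau$ and the matrix $B(\eta)$, with coefficients depending on $A$.
No formula of that kind improves on first order while being uniformly stable.

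\begin{corollary}
Let $N\geq3$ and let $A$ be generic.
Let $\Phi(\tau,S)$ be an $r\times N$ matrix of polynomials in $\tau$ and the entries of a symmetric matrix $S$, with homogeneous rows and $\rank\Phi(1,0)=r$.
Suppose that the conditions $\Phi(\tau,\eta S)$ for the systems $\partial_t+A\partial_x+S\partial_y$, $\|S\|=1$, are all $L^2$-stable with the same $C$ and $\gamma_0$.
Then they all have degree zero.
\end{corollary}
\begin{proof}
Take $d\geq rs+3$ large, and generic $B_j$ spanning $\Sym_N(\R)$.
For each real $\eta$, inequality \eqref{eq:L2} for the condition $\Phi(\tau,B(\eta))$ is one of the assumed inequalities.
By Theorem~\ref{thm:main}, the kernel of $\Phi$ is constant on the set where $\Phi$ has rank $r$.
\end{proof}

\section{Dimensions three and two}
\label{sec:7}
\subsection{The barrier in dimension three}
Here $\NN$ is generically a finite union of lines, and the irreducibility argument is not available.
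Strong stability replaces it.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For the displayed system, $v=e_1$ and $w=e_3$ solve the four equations
\begin{equation}\label{eq:vw}
 w^{\mathsf T}Sv=0\qquad(S=1,\ A,\ B_1,\ B_2).
\end{equation}
Write $v=e_1+p_2e_2+p_3e_3$ and $w=e_3+q_1e_1+q_2e_2$.
The linear parts of these equations are $p_3+q_1$, $-2p_3+q_1$, $p_2$ and $q_2$, which are independent.
By the implicit function theorem, every nearby system has a real solution $(v,w)$ of \eqref{eq:vw} near $(e_1,e_3)$.

Consider the map $\R^4\to\R^3$ given by $(\xi,\zeta)\mapsto(Z(\zeta)-\xi A)v$.
Its image lies in $w^\perp$.
It has rank two for the displayed system, and so it has rank two for nearby systems.
Its kernel is thus a plane which varies continuously, and for the displayed system this plane contains $(1,e)$.
The kernel projects isomorphically onto the real points of $\Pi_E$, where $E=\R v$.
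Hence $A$ is positive on $E$, and $\Pi_E$ has dimension two and contains a vector $\theta\in D$.

Let a strongly stable condition have degree $k>0$.
Apply Lemma~\ref{lem:local} to $\theta$ and a real $\zeta\in\Pi_E$ independent of $\theta$.
We obtain a real frequency $\zeta'\neq0$ with $\beta(\zeta')=0$, so that $\rank b^0(\zeta')<r$.
But strong stability bounds the $r$-th singular value of $b^0$ from below on the unit vectors of $\Sigma$, and by continuity on the real unit vectors.
This is a contradiction, so $k=0$.
Since $B_2$ is not block diagonal, Lemma~\ref{lem:accuracy} gives \eqref{eq:barrier}.
\end{proof}

\begin{remark}
This proof uses that a strongly stable symbol has full rank at every nonzero real frequency.
It leaves open whether every system with $d=3$ has $L^2$-stable conditions of high order whose symbols degenerate at the crossings.
\end{remark}

\subsection{Conditions of every order}
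We use boundary operators in product form, following Higdon \cite{Hi86}, but with nonlinear factors.
Let $K\subset\PP^d$ be the closure of the set of points $[\tau:\xi:\eta]$ such that $(\tau,\eta)\in\Sigma$ and $\xi$ is an eigenvalue of $M(\tau,\eta)$ with $\im\xi>0$.
By passing to limits, each point of $K$ has a representative with the following properties: $\eta$ is real, $\im\tau\geq0$, $\im\xi\geq0$, and $Z(\zeta)-\xi A$ annihilates a vector $v\neq0$ with $\langle Av,v\rangle\geq0$.
In particular, $K$ contains none of the points $o_a=[a:1:0]$, where $a$ is a negative eigenvalue of $A$.

\begin{lemma}\label{lem:product}
Let $p(\tau,\xi,\eta)$ be a real form which has no zero on $K$ and vanishes at every $o_a$.
Let $P_+\colon\C^N\to\C^r$ be the projection.
Then $b(\zeta)=P_+\,p(\tau,M(\zeta),\eta)^m$ is a strongly stable local boundary condition of order $m$.
\end{lemma}
\begin{proof}
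Write $Q=p(\tau,M(\zeta),\eta)$.
This matrix preserves $E_\pm(\zeta)$.
For unit vectors $\zeta\in\Sigma$, its norm is bounded, and its eigenvalues on $E_+$ are bounded away from zero because $K$ is compact.
So $Q|_{E_+}$ has a uniformly bounded inverse.
Since $A$ is positive on $E_+$, we also have $|P_+u|\geq c|u|$ there, with $c$ depending only on $A$.
This proves strong stability, and it gives $\rank b(e)=r$.

At $\zeta=e$ the matrix $Q$ vanishes on $E_-$.
So $Q|_{E_-}=O(|\eta|)$ at $\zeta=(1,\eta)$, and $R=-(b|_{E_+})^{-1}b|_{E_-}=O(|\eta|^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
In each case we construct a form $p$ as in Lemma~\ref{lem:product}.

(1) By Sect.~\ref{sec:2.2}(c), the curve $X=\{\det(Z-\xi A)=0\}\subset\PP^2$ is smooth.
The set $U=X\setminus K$ is open and contains the $o_a$.
Let $G$ be the set of classes $[\Delta-nH]$ in the Jacobian, where $\Delta$ is an effective divisor in $U$ of degree $nN$.
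It is a semigroup, and it contains a nonempty open set $O$ by Sect.~\ref{sec:2.3}.
The closure of a semigroup in a compact group is a group.
Hence some $y\in G$ has $-y\in O$, and $G$ contains the neighborhood $O+y$ of zero.
Since the Jacobian is connected, $G$ is all of it.

There is therefore an effective divisor $\Delta$ in $U$ such that $\Delta+N\sum_ao_a$ is linearly equivalent to a multiple of $H$.
This sum is cut out by a form $p_1$, which has no zero on $K$ and vanishes at the $o_a$.
The set $K$ is invariant under complex conjugation, as we see from $(\tau,\xi,\eta)\mapsto(-\bar\tau,-\bar\xi,-\eta)$.
We take for $p$ the product of $p_1$ and the form with conjugate coefficients.

(2) Let $p$ be the determinant of the lower diagonal block of $\tau-\xi A-B(\eta)$.
It vanishes at the $o_a$.
Take a point of $K$, with a representative and a vector $v$ as above.
If $\tau$ or $\xi$ is not real, the imaginary part $\im\tau-(\im\xi)A_-$ of the block is positive definite, so $p\neq0$.
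If both are real, the full matrix has corank one by strict hyperbolicity.
We may take $v$ real, and the adjugate of the matrix is $\kappa vv^{\mathsf T}$ with $\kappa\neq0$.
Since $r=1$, this gives $p=\kappa v_1^2$.
Finally $v_1\neq0$, because $\langle Av,v\rangle\geq0$.
\end{proof}

\end{document}
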